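# A short proof of the main theorem of weak arithmetic cobordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Rodriguez's weak arithmetic cobordism is an extension of algebraic cobordism by currents, carries ring and module structures, and has a universal property. Exactness is proved without deforming metrics. The products come from a splitting over the point, and the Riemann–Roch formula previously used to construct them becomes a corollary. We also show that the pull-back axioms, originally asserted to hold automatically, have to be imposed.

## 1. Previous results and what is new

Let $k$ be a number field. Rodriguez [R] attaches a group $\check\Omega(\bar X)$ to each smooth projective $k$-variety with a Kähler metric. It refines the algebraic cobordism $\Omega(X)$ of Levine and Morel [LM]. His main result has three parts:

- **(A)** the fundamental exact sequence [R, 3.5.3 and 3.7.10];
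- **(B)** a ring structure on $\check\Omega(k)$ and a module structure on $\check\Omega(\bar X)$ [R, 3.9.9];
- **(C)** universality among Borel–Moore functors of arithmetic type [R, 3.10.3].

I know of no earlier proof other than that in [R]. The homotopy-theoretic constructions of [HS] and [HQ] have similar exact sequences, but define different groups.

**The exact sequence.** The proof in [R, §§3.6–3.7] uses two deformations of metrics over $\mathbb P^1$, external products on the cokernel, and a universality theorem for Borel–Moore functors on projective varieties. We read off independence of metrics from the defining relations and write down the inverse map. We keep from [R] the plan of computing the cokernel, the use of Bertini's theorem, and the idea of integrating over $\mathbb P^m\times\mathbb P^n$.

**The products.** The proof in [R, §3.9] first establishes a universal Hirzebruch–Riemann–Roch formula. This uses Mishchenko's formula, Lagrange inversion, Milnor's theorem on Chern numbers, and the comparison with complex cobordism. It then checks the product against each family of relations. We need none of these steps. The exact sequence splits over the point, and we construct the product as that of a square-zero extension.

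**Universality.** This part is formal in both treatments, but its statement needs a correction. The base-change axiom, asserted in [R, 3.3.8], is false for $\check\Omega$ as defined there (see §6). We prove (A), (B) and the universal mapping property for that group, with its definition unchanged. We then show that imposing the pull-back axioms gives the universal theory and preserves (A) and (B).

The proof occupies §§3–5 and assumes no result of [R]. Besides textbook facts, it uses only the presentation of $\Omega$ and the isomorphism $\Omega(k)\cong\mathbb L$. Both are also used in [R], where the second is needed even to state the product formula.

## 2. Definitions and statement

A *variety* is a smooth connected projective $k$-scheme. All constructions extend additively to disjoint unions. An *arithmetic variety* $\bar X$ is a variety with a Kähler metric on $X(\mathbb C)$. All metrics are invariant under complex conjugation $F_\infty$. Morphisms need not respect metrics.

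Let $\widetilde D(X)$ be the sum over $p$ of the spaces of real $(p,p)$-currents with $F_\infty^*\eta=(-1)^p\eta$, modulo $\operatorname{im}\partial+\operatorname{im}\bar\partial$.

### Coefficients

Let $\mathbb L$ be the Lazard ring, with universal formal group law $F(u,v)=u+v+\sum_{i,j\ge1}a_{ij}u^iv^j$. Put
$$\Lambda=\mathbb L[t_1,t_2,\dots],\qquad \mathfrak g(u)=1+\sum_{i\ge1}t_iu^i,\qquad e(u)=u\,\mathfrak g(u).$$
Define $b_{mn}\in\Lambda$ and the *arithmetic Lazard ring* $\widehat{\mathbb L}$ by
$$F(e(u),e(v))-e(u+v)=\sum b_{mn}u^mv^n,\qquad \widehat{\mathbb L}=\Lambda/(b_{mn}).$$
Write $\mathfrak g(\bar E)$ for the multiplicative Chern–Weil form attached to $\mathfrak g$. It is closed and invertible. For a hermitian line bundle $\bar L$ and a morphism $f:\bar Y\to\bar X$, put
$$e(\bar L)=e(c_1(\bar L)),\qquad \operatorname{Td}(f)=f^*\mathfrak g(\bar T_X)\,\mathfrak g(\bar T_Y)^{-1}.$$

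### Generators and operations

A *symbol* over $\bar X$ is an isometry class $[f:\bar Y\to\bar X;\bar L_1,\dots,\bar L_r]$. Here $\bar Y$ is an arithmetic variety and the $\bar L_i$ are an unordered list of $r\ge0$ hermitian line bundles on $Y$. Let $\mathcal Z(\bar X)$ be the direct sum of the free $\mathbb L$-module on symbols and $\Lambda\otimes\widetilde D(X)$. Elements of the second summand are written $a(\eta)$.

There are three $\mathbb L$-linear operations. On symbols:

- push-forward along $h:\bar X\to\bar X'$ replaces $f$ by $hf$;
- pull-back along a smooth $q:\bar S\to\bar X$ is base change, where $Y\times_XS$ has the metric induced from $\bar Y\times\bar S$;
- the Chern operator $\hat c(\bar L)$ appends $f^*\bar L$ to the list.

On currents,
$$h_*a(\eta)=a\big(h_*(\operatorname{Td}(h)\eta)\big),\qquad q^*a(\eta)=a(q^*\eta),\qquad \hat c(\bar L)a(\eta)=a(e(\bar L)\eta).\tag{1}$$
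The definitions give at once
$$\begin{gathered}\text{push-forward is functorial,}\qquad\text{Chern operators commute,}\\ h_*\hat c(h^*\bar L)=\hat c(\bar L)h_*,\qquad q^*\hat c(\bar L)=\hat c(q^*\bar L)q^*.\end{gathered}\tag{2}$$
Write $1_{\bar Y}=[\mathrm{id}_{\bar Y}]$, and let $p_Y:\bar Y\to\operatorname{Spec}k$ be the structure map. Then
$$[f;\bar L_1,\dots,\bar L_r]=f_*\hat c(\bar L_1)\cdots\hat c(\bar L_r)1_{\bar Y},\qquad 1_{\bar Y}=p_Y^*1.\tag{3}$$

### Relations

Call a family of submodules *stable* if the three operations preserve it. Rodriguez's $\check\Omega$ is the quotient of $\mathcal Z$ by the smallest stable family imposing the following relations.

**(Dim)** $\hat c(\bar L_1)\cdots\hat c(\bar L_r)1_{\bar Y}=0$ for $r\ge\dim Y+2$.

**(Sect)** Let $s$ be a section of $\bar L$ on $\bar Y$, transverse to the zero section, with possibly empty zero scheme $i:Z\to Y$. For any Kähler metric on $Z$,
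$$i_*1_{\bar Z}=\hat c(\bar L)1_{\bar Y}+a(\gamma),\qquad \gamma=\mathfrak g(\bar L)\log\|s\|^2+i_*\big(\widetilde{\mathfrak g}(\mathcal E)\,\mathfrak g(\bar T_Z)^{-1}\big).$$
Here $\widetilde{\mathfrak g}(\mathcal E)$ is the Bott–Chern form [GS, §1.2] of $0\to\bar T_Z\to i^*\bar T_Y\to i^*\bar L\to0$. Our proof does not use the formula for $\gamma$.

**(FGL)** $\hat c(\bar L\otimes\bar M)x=F(\hat c(\bar L),\hat c(\bar M))x$ for $x=1_{\bar Y}$ and for $x=a(\eta)$.

One imposes (Dim) first, so the sums in (FGL) are finite. By (2) and (3), (FGL) then holds for every $x$.

A symbol has degree $\dim Y-r$, a $(p,p)$-current on $X$ has degree $\dim X-p-1$, and $\deg t_i=i$, $\deg a_{ij}=i+j-1$. The relations are homogeneous.

### Two facts about algebraic cobordism

**Presentation** [LM, 2.4.2, 2.4.7, 2.4.10, 2.4.11]. The $\mathbb L$-module $\Omega(X)$ is generated by isomorphism classes of symbols without metrics. It has the three operations above, with Chern operators written $c(L)$. Its relations are obtained by applying operators $f_*c(M_1)\cdots c(M_s)$, for $f:Y\to X$, to the following relations on $Y$:

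- **(dim)** $c(\pi^*L_0)\cdots c(\pi^*L_d)1_Y=0$, for $\pi:Y\to B$ smooth and $B$ smooth, connected and quasi-projective of dimension $d$;
- **(sect)** $i_*1_Z=c(L)1_Y$, with $Z$ as above;
- **(fgl)** $c(L\otimes M)1_Y=F(c(L),c(M))1_Y$.

As observed in [R], $B$ is in fact projective: $Y$ is projective, and $\pi$ is open and closed, hence surjective.

**The point** [LM, Theorem 1.2.7]. The map $\mathbb L\to\Omega(k)$, $\lambda\mapsto\lambda\cdot1$, is an isomorphism.

Forgetting metrics and sending currents to zero respects the operations and the relations. It therefore defines $\zeta:\check\Omega(\bar X)\to\Omega(X)$. Over the point we write this map as $\ell:\check\Omega(k)\to\mathbb L$.

### Theories of arithmetic type

Following [R, §3.10], a *theory of arithmetic type* consists of $\mathbb L$-modules $H(\bar X)$, elements $1_{\bar X}$, linear maps $a:\widehat{\mathbb L}\otimes\widetilde D(X)\to H(\bar X)$, and the three operations, with $\hat c(\bar L)$ depending only on the isometry class of $\bar L$. These satisfy (1), (2), (Dim), (Sect), (FGL) for all $x$, and

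**(P)** pull-back is functorial, $q^*1_{\bar X}=1_{\bar S}$, and $q^*f_*=f'_*q'^*$ for every fibre square metrized as above.

In addition, $H(k)$ is a commutative $\mathbb L$-algebra and each $H(\bar X)$ is an $H(k)$-module. A *morphism* is a family of $\mathbb L$-linear maps preserving $1$, $a$ and the three operations.

The axioms on currents are normalized here as in the construction [R, §3.3]. Thus the genus of $H$ is the image of $\mathfrak g$, its inverse twists push-forwards, and $a$ commutes with pull-backs.

> **Theorem.**
>
> **(A)** The map $a$ factors through $\widehat{\mathbb L}\otimes\widetilde D(X)$, and there is an exact sequence of graded $\mathbb L$-modules
> $$\widehat{\mathbb L}\otimes\widetilde D(X)\xrightarrow{\,a\,}\check\Omega(\bar X)\xrightarrow{\,\zeta\,}\Omega(X)\to0.$$
>
> **(B)** The formulas, for $y\in\check\Omega(k)$,
> $$y\cdot a(\eta)=\ell(y)\,a(\eta),\qquad y\cdot[f;\bar L_1,\dots,\bar L_r]=f_*\hat c(\bar L_1)\cdots\hat c(\bar L_r)\,p_Y^*y\tag{4}$$
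> make $\check\Omega(k)$ a commutative $\mathbb L$-algebra and $\check\Omega(\bar X)$ a module over it.
>
> **(C)** $\check\Omega$ has a unique morphism to every theory of arithmetic type. It satisfies all axioms other than (P), and it satisfies (P) modulo $\operatorname{im}a$. The quotient obtained by imposing (P) is the initial theory of arithmetic type, and it also satisfies (A) and (B).

Taking $y=[\bar V\to\operatorname{Spec}k]+a(\alpha)$ in (4) gives exactly the formulas of [R, 3.9.9]. In particular, $[\bar V]\cdot[\bar Y\to\bar X]=[\bar V\times\bar Y\to\bar X]$.

## 3. Proof of (A)

**Step 1: coefficients.** Let $p:\bar X\times\mathbb P^m\times\mathbb P^n\to\bar X$ be the projection. Use Fubini–Study metrics, and let $u,v$ be the Chern forms of the two bundles $\mathcal O(1)$. For $\eta\in\Lambda\otimes\widetilde D(X)$, apply (FGL) for these bundles to $a(\operatorname{Td}(p)^{-1}p^*\eta)$ and push forward. By (1), the Todd forms cancel, and
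$$0=a\Big(\sum_{i,j}b_{ij}\,p_*(u^iv^j)\,\eta\Big)=a(b_{mn}\eta).$$
So $a$ factors through $\widehat{\mathbb L}\otimes\widetilde D(X)$.

By (1), the operations descend to $Q=\check\Omega/\operatorname{im}a$. We work in $Q$ for the rest of this section.

**Step 2: symbols do not depend on metrics.** Two metrics on a line bundle over $Y$ are related by $\bar L'=\bar L\otimes\bar N$, where $\bar N$ is $\mathcal O_Y$ with some metric. The section $1$ of $\bar N$ has no zeros, so (Sect) gives $\hat c(\bar N)1_{\bar Y}=0$. Since $v$ divides $F(u,v)-u$, (FGL) gives
$$\hat c(\bar L')1_{\bar Y}=\hat c(\bar L)1_{\bar Y}.$$

Next let $\bar Y'$ be $Y$ with any Kähler metric. Apply (Sect) to the divisor $Y\times\{0\}$ in $\bar Y\times\mathbb P^1$, giving it the metric of $\bar Y'$, and project to $\bar Y$:
$$[\mathrm{id}:\bar Y'\to\bar Y]=\mathrm{pr}_*\,\hat c\big(\overline{\mathcal O(1)}\big)1_{\bar Y\times\mathbb P^1}.$$
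The right side does not involve $\bar Y'$, so the left side always equals $1_{\bar Y}$.

Applying Chern operators and push-forwards to these two identities shows that the class of a symbol is independent of all its metrics. We now omit them.

**Step 3: (dim) holds in $Q$.** We use induction on $d=\dim B$. Put
$$x=c(\pi^*L_1)\cdots c(\pi^*L_d)1_Y.$$
Pulling back (Dim) from $B$ shows that $c(\pi^*L)c(\pi^*M)x=0$ for all $L,M\in\operatorname{Pic}B$. The nonlinear terms of (FGL) therefore vanish on $x$, and
$$\operatorname{Pic}B\to Q(Y),\qquad L\mapsto c(\pi^*L)x$$
is a homomorphism. We must show that it is zero. It suffices to treat very ample $L$, since these generate $\operatorname{Pic}B$.

As $k$ is infinite, Bertini's theorem gives a transverse section of $L$, with zero scheme $Z\subset B$. Its pull-back is transverse, with zero scheme $i:Y'=\pi^{-1}(Z)\to Y$. By (Sect) and (2),
$$c(\pi^*L)x=i_*\big(c(i^*\pi^*L_1)\cdots c(i^*\pi^*L_d)1_{Y'}\big).$$
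If $d=0$, then $Y'$ is empty. Otherwise each component of $Y'$ is smooth over a component of $Z$, which has dimension $d-1$, and the right side vanishes by induction.

**Step 4: the inverse.** Send a symbol without metrics to its class in $Q(X)$, for any choice of metrics. This is unambiguous by Step 2. It respects (dim) by Step 3, and it respects (sect) and (fgl) by (Sect) and (FGL). So it defines a map $\Omega(X)\to Q(X)$, which is inverse to $\zeta$ on generators. All these maps preserve degrees. ∎

## 4. Proof of (B)

We use the classical Chern–Dold character. For a symbol, choose metrics and put
$$\operatorname{ch}[f;L_1,\dots,L_r]=f_*\big(\operatorname{Td}(f)\,e(\bar L_1)\cdots e(\bar L_r)\big)\in\widehat{\mathbb L}\otimes\widetilde D(X).$$
This defines an $\mathbb L$-linear map on $\Omega(X)$. Indeed, the current is closed, and exact currents vanish in $\widetilde D(X)$. We may therefore compute in de Rham cohomology, where metrics play no role. By the projection formula and the multiplicativity of $\operatorname{Td}$, only the three basic relations need checking:

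- (dim) holds because a product of $d+1$ first Chern classes vanishes on $B$;
- (sect) holds because $\operatorname{Td}(i)=i^*\mathfrak g(L)$ and $i_*1=c_1(L)$ in cohomology, so $i_*\operatorname{Td}(i)=e(L)$;
- (fgl) holds because $e(u+v)=F(e(u),e(v))$ over $\widehat{\mathbb L}$.

By (A) and $\Omega(k)=\mathbb L\cdot1$, we have
$$\check\Omega(k)=\mathbb L\cdot1\oplus I,\qquad I=\operatorname{im}a.$$
Write $y\in\check\Omega(k)$ as $\lambda\cdot1+a(\alpha)$, where $\lambda=\ell(y)$. The current $\alpha$ is a function on the finite set $(\operatorname{Spec}k)(\mathbb C)$, so it gives a locally constant function on every $X(\mathbb C)$. For $x\in\check\Omega(\bar X)$, define
$$y\cdot x=\lambda x+a\big(\alpha\operatorname{ch}(\zeta x)\big).\tag{5}$$
For fixed $\lambda$ and $\alpha$, this is a well-defined $\mathbb L$-linear function of $x$.

It satisfies (4). For $x=a(\eta)$, this is because $\zeta x=0$. For a symbol $x=[f;\bar L_1,\dots,\bar L_r]$, we have $p_Y^*y=\lambda1_{\bar Y}+a(\alpha)$, so (1) and (3) give
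$$f_*\hat c(\bar L_1)\cdots\hat c(\bar L_r)\,p_Y^*y=\lambda x+a\big(\alpha\operatorname{ch}(\zeta x)\big).$$
The right sides of (4) are linear in $y$ and do not involve the choice of $\alpha$. Since symbols and currents generate $\check\Omega(\bar X)$, (5) is a well-defined bilinear pairing.

By (5), $1\cdot x=x$ and $y\cdot1=y$. An element of $I$ maps $\check\Omega(\bar X)$ into $\operatorname{im}a$ and kills $\operatorname{im}a$. Hence, for $\varepsilon,\varepsilon'\in I$,
$$(\lambda+\varepsilon)\cdot\big((\lambda'+\varepsilon')\cdot x\big)=(\lambda\lambda'+\lambda\varepsilon'+\lambda'\varepsilon)\cdot x.$$
Taking $x=1$ over the point identifies $\check\Omega(k)$ with the commutative algebra $\mathbb L\oplus I$ in which $I^2=0$. For general $x$, the same identity is the module axiom. ∎

**Corollary** (the Riemann–Roch formulas [R, 3.9.6 and 3.9.8]). *In $\widehat{\mathbb L}\otimes\widetilde D(\operatorname{Spec}k)$,*
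$$\int_Y\mathfrak g(\bar T_Y)^{-1}e(\bar L_1)\cdots e(\bar L_r)=\ell\,[p_Y;\bar L_1,\dots,\bar L_r].$$

*Proof.* Let $y$ be the symbol on the right. The left side is $\operatorname{ch}(\zeta y)$, and $\zeta y=\ell(y)\cdot1$. Now use linearity and $\operatorname{ch}1=1$. ∎

## 5. Proof of (C)

By its construction and by (A) and (B), $\check\Omega$ satisfies all axioms other than (P). The identities (P) hold on symbols without metrics, hence in $\Omega=\check\Omega/\operatorname{im}a$.

Let $H$ be a theory of arithmetic type. By (3), a morphism $\Phi$ to $H$ must be given by
$$\Phi[f;\bar L_1,\dots,\bar L_r]=f_*\hat c(\bar L_1)\cdots\hat c(\bar L_r)1_{\bar Y},\qquad \Phi(a(\eta))=a(\eta).\tag{6}$$
This proves uniqueness.

For existence, first let $h:\bar Y\to\bar Y'$ be an isometry. The base changes of $h$ and of $\mathrm{id}_{\bar Y'}$ along $\mathrm{id}_{\bar Y'}$ are represented by the same arithmetic variety over $\bar Y'$. So (P) gives $h_*1_{\bar Y}=1_{\bar Y'}$ in $H$. By (2), formula (6) therefore depends only on the isometry class, and it defines a linear map on $\mathcal Z$.

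This map commutes with push-forwards and Chern operators by (1) and (2). It commutes with pull-backs by (1), (2) and (P). Its kernel is thus stable, and it contains the three families of relations because they hold in $H$. So $\Phi$ descends to $\check\Omega$. It preserves degrees when $H$ is graded.

Finally, let $N\subset\check\Omega$ be the smallest stable family containing the differences between the two sides of the identities (P). It is graded. Both $\ker\zeta$ and $\ker\Phi$ are stable and contain these differences, so both contain $N$.

The inclusion $N\subset\ker\zeta$ shows that (A) passes to $\check\Omega/N$. So does (B), since §4 used only the properties (A), (1) and (3) of $\check\Omega$. Thus $\check\Omega/N$ is a theory of arithmetic type. The inclusion $N\subset\ker\Phi$ shows that it is initial. ∎

## 6. Why the statement takes this form

Nothing in this section is used in the proof.

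**Proposition.** *Base change fails in $\check\Omega$. Hence the quotient in (C) cannot be omitted.*

*Proof.* Let $\kappa:\Lambda\to\widehat{\mathbb L}\to\mathbb Q$ be the specialization given by $F(u,v)=u+v-uv$ and $e(u)=1-\exp(-u)$. Then $\kappa(t_1)=-\frac12$. Call $\eta\in\Lambda\otimes\widetilde D(X)$ *tame* if the current $dd^c\kappa(\eta)$ has measure coefficients.

By (1), the symbols and the tame currents span a stable family in $\mathcal Z$. This family contains all defining relations: $\gamma$ is tame by the Poincaré–Lelong formula, and $\kappa$ kills the (FGL) relations on currents. Therefore $a(\eta)=0$ in $\check\Omega$ implies that $\eta$ is tame.

Take $X=\mathbb P^1\times\mathbb P^1$, with Fubini–Study forms $\omega_1,\omega_2$. Let $\varphi$ be a positive, smooth, conjugation-invariant function on the first factor that is not locally constant. Put
$$\omega=\varphi\omega_1+\omega_2,\qquad\omega'=\omega_1+\omega_2.$$
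Let $f$ be the identity of $(X,\omega)$, and let $q:(X,\omega')\to(X,\omega)$ be the identity on $X$. Their fibre product is $(X,\omega+\omega')$, and
$$f'_*q'^*a(\eta)-q^*f_*a(\eta)=a\big((\operatorname{Td}(f')-1)\eta\big).$$
The $(1,1)$-part of $\operatorname{Td}(f')$ is $t_1\sigma$, where $\sigma=dd^c\log(1+\varphi)\neq0$.

Choose a point $z$ with $\sigma(z)\ne0$. Let $\eta$ be a Dirac distribution at $z$ plus its conjugate, regarded as a $(0,0)$-current. On test functions $\psi$ supported near $z$, the current $dd^c(\sigma\eta)$ is a nonzero multiple of
$$\psi\mapsto\frac{\partial^2\psi}{\partial z_2\,\partial\bar z_2}(z).$$
This is not a measure. So $(\operatorname{Td}(f')-1)\eta$ is not tame, and its image under $a$ is nonzero. ∎

**The metric in (Sect).** Step 2 uses that the metric on $Z$ is arbitrary. This is the convention of [R], explicit in [R, 3.8.2], and (A) would be false if only induced metrics were allowed. To see this, let $\mathbb L$ act through the additive law, send currents to zero, and send a symbol to
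$$f_*\Big(\exp[\omega_Y]\prod_i c_1(L_i)\Big)\in H^*(X(\mathbb C),\mathbb R).$$
The kernel of this map is stable, since $q^*$ corresponds to $\exp[\omega_S]\,q^*$. It contains (Dim), (FGL), and (Sect) for induced metrics. But the map distinguishes two projective lines of different areas.

**Chow groups and $K$-theory.** We do not revisit the verification of these examples in [R, §2]. Base change is not among the properties verified there. The square above also violates it in weak arithmetic $K$-theory, where the coefficients are specialized by $\kappa$ and $a(\eta)=0$ forces $dd^c\eta=0$.

A small variant maps to such targets. Enlarge (Dim) to
$$\hat c(\pi^*\bar L_1)\cdots\hat c(\pi^*\bar L_r)1_{\bar Y}=0\qquad(\pi:Y\to B\text{ smooth},\ r\ge\dim B+2),$$
and close the relations only under push-forwards and Chern operators. Section 3 used pull-back of relations only to obtain this identity, so the resulting groups still satisfy (A). Formula (6) maps them to every isometry-invariant $H$ satisfying the axioms other than base change, compatibly with $a$, push-forwards and Chern operators.
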